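\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem1}{Main Theorem 1}
\newtheorem*{maintheorem2}{Main Theorem 2}
\newtheorem*{corollary2}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\bExt}{\overline{\operatorname{Ext}}{\vphantom E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bHom}{\overline{\operatorname{Hom}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gdim}{\operatorname{G-dim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\injdim}{\operatorname{inj\,dim}}

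\begin{document}
\title{On Ferraro's answer to a question of Takahashi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over a commutative noetherian local
ring $(R,\m,\kk)$. Ferraro showed that $R$ is Gorenstein if the map
$\Ext_R^n(\kk,M)\to\Ext_R^n(\kk,M/\m M)$ is nonzero and the bounded
cohomology $\bExt_R^i(M,\kk)$ vanishes for one $i>\depth R-n$. His argument
relies on the Hopf algebra $\Ext_R(\kk,\kk)$ and its action on bounded
cohomology. We give a short proof that uses no multiplicative structure.
Evaluation at one element of the minimal resolution of $\kk$ splits a shift of
$\kk$ off $\mathbf{R}\!\Hom_R(\kk,M)$, and dualizing makes
$\Ext_R^{i+n}(\kk,R)$ a direct summand of $\bExt_R^i(M,\kk)$. The answer to
Takahashi's question on direct summands of syzygies of $\kk$ follows.
\end{abstract}
\maketitle

\section{Introduction}

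Let $(R,\m,\kk)$ be a commutative noetherian local ring and $M$ a finitely
generated $R$-module. We fix a minimal free resolution $F$ of $\kk$ and denote
its syzygies by $\Omega_R^n\kk$, starting from $\Omega_R^0\kk=\kk$.

A theorem of Dutta \cite{Dutta} says that over a singular ring no nonzero
direct summand of a syzygy of $\kk$ has finite projective dimension. Avramov
\cite[Corollary 9]{extremal} extended this to nonzero quotients of finite
direct sums of syzygies. Avramov and Iyengar \cite[Theorem 2.4]{AI} gave a
criterion in terms of the maps
\[
\varepsilon_M^n\colon\Ext_R^n(\kk,M)\longrightarrow\Ext_R^n(\kk,M/\m M)
\]
induced by the projection $\pi_M\colon M\to M/\m M$: if $R$ is singular and
$M$ has finite projective dimension, then all of them vanish.

Takahashi \cite{Tak08} asked whether $R$ has to be Gorenstein when a nonzero
direct summand of some $\Omega_R^n\kk$ has finite Gorenstein dimension. He
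settled the case $n\leq\depth R+2$ in \cite[Theorem 6.5]{Tak06}. Several
classes of rings were treated later; see \cite{GP} and the list in
\cite[Section 1]{Ferraro}. The question was answered in general by Ferraro
\cite{Ferraro}, by means of a Gorenstein criterion involving the bounded
cohomology $\bExt_R(M,\kk)$. The purpose of this paper is to give a simpler
proof of that criterion, which is the second assertion below.

\begin{maintheorem1}[Theorem~\ref{thm:main}]
Suppose that $\varepsilon_M^n\neq0$ for some $n\geq 0$. Then
$\Ext_R^{i+n}(\kk,R)$ is isomorphic to a direct summand of $\bExt_R^i(M,\kk)$
for every integer $i$. In particular, if $\bExt_R^i(M,\kk)=0$ for one integer
$i$ with $i+n>\depth R$, then $R$ is Gorenstein.
\end{maintheorem1}

The only earlier proof known to us is that of \cite[Theorem 3.5]{Ferraro}. It
depends on the structure theorem \cite[Corollary 3.5]{bimodule}, which
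identifies $\bExt_R(\kk,\kk)$ with
$\Ext_R(\kk,R)\otimes_\kk\Tor^R(\kk,\kk)$ as a bimodule over
$\Ext_R(\kk,\kk)$. The right action is given by the coproduct and the antipode
of that algebra, viewed as the enveloping algebra of the homotopy Lie algebra
of $R$.

We use neither the structure theorem nor any product or coproduct. The
hypothesis $\varepsilon_M^n\neq0$ provides an element $x\in F_n$ and a map
$\theta\colon M\to\kk$ for which the chain map
\[
r\colon\Hom_R(F,M)\longrightarrow\kk[-n],\qquad g\longmapsto\theta(g(x)),
\]
is nonzero in cohomology. Since $\Ext_R(\kk,M)$ can also be computed by a
complex of $\kk$-vector spaces, $r$ splits in the derived category. Its dual
is therefore split injective in cohomology, and the formula for $r$ shows that
this dual factors through bounded cohomology. That is the whole argument.

The other two main results of \cite{Ferraro} are consequences.

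\begin{maintheorem2}[Theorem~\ref{thm:syz}]
If $M\neq0$ is a homomorphic image of a finite direct sum of syzygies of
$\kk$, then these conditions are equivalent:
\begin{enumerate}
\item $R$ is Gorenstein;
\item $\gdim_RM<\infty$;
\item $\Ext_R^i(M,R)=0$ for $i\gg0$;
\item $\bExt_R^i(M,\kk)=0$ for $i\gg0$.
\end{enumerate}
\end{maintheorem2}

\begin{corollary2}[Corollary~\ref{cor:tak}]
The ring $R$ is Gorenstein whenever some $\Omega_R^n\kk$ has a nonzero direct
summand of finite Gorenstein dimension.
\end{corollary2}

Several ingredients come from \cite{Ferraro}. The plan of forcing the single
module $\Ext_R^{i+n}(\kk,R)$ to vanish is Ferraro's, and the first assertion
of Main Theorem~1 is implicit in his proof. So are the choices of $x$ and
$\theta$. The passage from Main Theorem~1 to Main Theorem~2 also follows his.
It includes Lemma~\ref{lem:vanishing}, which he credits to unpublished work
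with Avramov and Iyengar, and which we reprove. The use of a complex of vector
spaces to represent $\mathbf{R}\!\Hom_R(\kk,M)$ is a standard device. Our
contribution is to split $r$ in this way and to factor its dual.

Section~2 fixes notation and states the standard facts that we need. The
proofs are in Section~3.

\section{Background and setup}

Complexes are graded cohomologically, with $X_j=X^{-j}$, and $|a|$ is the
degree of an element $a$. Their components need not be finitely generated. The
differentials of Hom and tensor complexes are
\[
\partial(f)=\partial\circ f-(-1)^{|f|}f\circ\partial,\qquad
\partial(a\otimes b)=\partial a\otimes b+(-1)^{|a|}a\otimes\partial b.
\]
We write $\D(R)$ for the derived category, and $\kk[-n]$ for the complex with
$\kk$ in degree $n$ and zero elsewhere. Minimality of $F$ means that
$\partial F\subseteq\m F$.

Fix an injective resolution $I$ of $R$. The functor $\Hom_R(-,I)$ preserves
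quasi-isomorphisms, so it induces a contravariant functor on $\D(R)$. Note that
$\HH^i(\Hom_R(\kk[-n],I))=\Ext_R^{i+n}(\kk,R)$.

\subsection*{Bounded cohomology}
Let $P$ be a resolution of $M$ by finitely generated free modules. By
definition \cite[Section 1.3]{AV}, $\bExt_R(M,\kk)$ is the cohomology of the
subcomplex $\bHom_R(P,F)$ of $\Hom_R(P,F)$ whose component of degree $i$ is
$\bigoplus_j\Hom_R(P_j,F_{j-i})$. There are chain maps
\[
\bHom_R(P,F)\cong\Hom_R(P,R)\otimes_RF\xrightarrow{\ \simeq\ }
\Hom_R(P,I)\otimes_RF\xleftarrow{\ \simeq\ }\Hom_R(M,I)\otimes_RF.
\]
The isomorphism holds because each $P_j$ is free of finite rank, as observed
in \cite[1.3.3]{AV}. The arrows come from the usual quasi-isomorphisms between
the two ways of computing $\Ext_R(M,R)$, which $-\otimes_RF$ preserves. Hence
\begin{equation}\label{eq:bounded}
\bExt_R^i(M,\kk)\cong\HH^i(\Hom_R(M,I)\otimes_RF).
\end{equation}

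\subsection*{The evaluation map}
We use the standard map
\begin{equation}\label{eq:eval}
\omega\colon\Hom_R(M,I)\otimes_RF\longrightarrow\Hom_R(\Hom_R(F,M),I),\qquad
\omega(f\otimes y)(g)=(-1)^{|y||g|}f(g(y)).
\end{equation}
It is a chain map, since $\partial(\omega(f\otimes y))$ and
$\omega(\partial(f\otimes y))$ both send $g$ to
\[
(-1)^{|y||g|}\bigl(\partial f(g(y))+(-1)^{|f|+|g|}f(g(\partial y))\bigr).
\]
We do not need $\omega$ to be a quasi-isomorphism.

\subsection*{Gorenstein rings and Gorenstein dimension}
Two classical results are used, both of which are also used in \cite{Ferraro}.
\begin{enumerate}
\item[(G1)] If $R$ is Gorenstein, then $\gdim_RM<\infty$. If
$\gdim_RM<\infty$, then $\Ext_R^i(M,R)=0$ for $i\gg0$. See \cite{AB}, where
Gorenstein dimension is defined.
\item[(G2)] One has $\Ext_R^j(\kk,R)\neq0$ for every integer $j$ with
$\depth R\leq j\leq\injdim_RR$; see \cite[Theorem 1.1]{FFGR} or
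\cite{Roberts}. Thus $R$ is Gorenstein if $\Ext_R^j(\kk,R)=0$ for one
$j>\depth R$.
\end{enumerate}

\section{Main Results}

The first lemma is the key step.

\begin{lemma}\label{lem:split}
If $\varepsilon_M^n\neq0$, then there are an element $x\in F_n$ and an
$R$-linear map $\theta\colon M\to\kk$ such that
\[
r\colon\Hom_R(F,M)\longrightarrow\kk[-n],\qquad r(g)=\theta(g(x)),
\]
is a chain map with a right inverse in $\D(R)$.
\end{lemma}

\begin{proof}
By hypothesis there is a cocycle $p\colon F_n\to M$ with $\pi_Mp\neq0$. Choose
$x\in F_n$ with $p(x)\notin\m M$, and then $\theta\colon M\to\kk$ with
$\theta(p(x))=1$. For every $g\colon F_{n-1}\to M$ we have
$\theta(g(\partial x))=0$, because $\partial x\in\m F$. So $r$ is a chain map,
and $r(p)=1$.

An injective resolution $J$ of $M$ gives quasi-isomorphisms
\[
\Hom_R(F,M)\xrightarrow{\ \simeq\ }\Hom_R(F,J)
\xleftarrow{\ \simeq\ }\Hom_R(\kk,J).
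\]
Let $z\in\Hom_R(\kk,J^n)$ be a cocycle whose class corresponds to $[p]$. Since
$\m z=0$, the assignment $1\mapsto z$ defines a chain map
$\kk[-n]\to\Hom_R(\kk,J)$. This yields a morphism
$s\colon\kk[-n]\to\Hom_R(F,M)$ in $\D(R)$ with $\HH^n(s)(1)=[p]$. The
endomorphism $rs$ of $\kk[-n]$ induces the identity on $\HH^n$. As $\kk[-n]$
is concentrated in degree $n$, it follows that $rs$ is the identity.
\end{proof}

\begin{theorem}\label{thm:main}
If $\varepsilon_M^n\neq0$, then $\Ext_R^{i+n}(\kk,R)$ is isomorphic to a
direct summand of $\bExt_R^i(M,\kk)$ for every integer $i$. If in addition
$\bExt_R^i(M,\kk)=0$ for one $i$ with $i+n>\depth R$, then $R$ is Gorenstein.
\end{theorem}

\begin{proof}
Take $x$, $\theta$ and $r$ from Lemma~\ref{lem:split}, and consider the maps
\[
\Hom_R(\kk[-n],I)\xrightarrow{\ u\ }\Hom_R(M,I)\otimes_RF
\xrightarrow{\ \omega\ }\Hom_R(\Hom_R(F,M),I),
\]
where $u(b)=(-1)^n\,b\theta\otimes x$ for $b\colon\kk\to I^{i+n}$. We have
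$b\theta\otimes\partial x=0$, because $\m$ annihilates $b\theta$ and
$\partial x\in\m F$. So $u$ is a chain map. For $g\colon F_n\to M$, formula
\eqref{eq:eval} gives
\[
\omega(u(b))(g)=b(\theta(g(x)))=b(r(g)),
\]
and both sides vanish for $g$ of any other degree. Thus
$\omega u=\Hom_R(r,I)$.

Since $r$ has a right inverse in $\D(R)$, the map $\HH^i(\omega u)$ has a left
inverse, and hence so does $\HH^i(u)$. By \eqref{eq:bounded}, the latter is a
map $\Ext_R^{i+n}(\kk,R)\to\bExt_R^i(M,\kk)$. This proves the first assertion,
and the second follows from (G2).
\end{proof}

The next lemma, which corresponds to \cite[Lemma 3.4]{Ferraro}, shows that the
vanishing hypothesis of Theorem~\ref{thm:main} holds when $\Ext_R^j(M,R)=0$
for $j\gg0$. By (G1), this covers all modules of finite Gorenstein dimension.

\begin{lemma}\label{lem:vanishing}
If $\Ext_R^j(M,R)=0$ for all $j\geq i$, then $\bExt_R^i(M,\kk)=0$.
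\end{lemma}

\begin{proof}
The complex $\Hom_R(M,I)\otimes_RF$ is the union of the subcomplexes
$X(q)=\Hom_R(M,I)\otimes_RF_{\leq q}$, and $X(-1)=0$. For $q\geq0$ we have
\[
\HH^i\bigl(X(q)/X(q-1)\bigr)\cong\Ext_R^{i+q}(M,R)\otimes_RF_q=0.
\]
By induction $\HH^i(X(q))=0$ for all $q$. Every cocycle lies in some $X(q)$,
so \eqref{eq:bounded} gives the result.
\end{proof}

\begin{theorem}\label{thm:syz}
If $M\neq0$ is a homomorphic image of a finite direct sum of syzygies of
$\kk$, then these conditions are equivalent:
\begin{enumerate}
\item $R$ is Gorenstein;
\item $\gdim_RM<\infty$;
\item $\Ext_R^i(M,R)=0$ for $i\gg0$;
\item $\bExt_R^i(M,\kk)=0$ for $i\gg0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact (G1) gives $(1)\Rightarrow(2)\Rightarrow(3)$, and
Lemma~\ref{lem:vanishing} gives $(3)\Rightarrow(4)$.

Assume (4). As $M\neq\m M$, some component $\Omega_R^n\kk\to M$ of the given
surjection has image not contained in $\m M$. Composing it with
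$F_n\twoheadrightarrow\Omega_R^n\kk$ gives a cocycle $p\colon F_n\to M$ with
$\pi_Mp\neq0$. The differential of $\Hom_R(F,M/\m M)$ is zero, so
$\varepsilon_M^n([p])\neq0$. Now apply Theorem~\ref{thm:main} with $i$ large.
\end{proof}

A direct summand is a homomorphic image, so $(2)\Rightarrow(1)$ answers
Takahashi's question.

\begin{corollary}\label{cor:tak}
The ring $R$ is Gorenstein whenever some $\Omega_R^n\kk$ has a nonzero direct
summand of finite Gorenstein dimension.\qed
\end{corollary}

\begin{remark}
Bounded cohomology can be avoided if one only wants Corollary~\ref{cor:tak}.
The map $r$ of Lemma~\ref{lem:split} factors through the quotient complex
\[
\Hom_R(F_{\leq n},M)=
\bigl(0\to M\to M^{\beta_1}\to\cdots\to M^{\beta_n}\to0\bigr),
\qquad \beta_j=\operatorname{rank}_RF_j.
\]
Hence, when $\varepsilon_M^n\neq0$, the complex $\kk[-n]$ is a direct summand
in $\D(R)$ of this bounded complex of finite sums of copies of $M$. If
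$\Ext_R^j(M,R)=0$ for $j\gg0$, then the same holds for this complex and so for
$\kk$, which means that $R$ is Gorenstein. Likewise, if $M$ has finite
projective dimension then so does $\kk$. This recovers the regularity
criterion of \cite{AI} for finitely generated modules.
\end{remark}

\end{document}
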